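\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cG{\mathcal{G}}
\def\bs{\backslash}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of sublinear growth of first homology in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a higher rank semisimple group with property $(T)$ over a local field, and let $X$ be its symmetric space or building. Fr\k{a}czyk proved that, for torsion-free lattices $\Gamma$, the classes in $H_1(\Gamma\bs X,\F_2)$ have representatives of length $o(\Vol(\Gamma\bs X))$, and that the dimension of this group is $o(\Vol(\Gamma\bs X))$. We give a short proof that treats all local fields and all coefficient fields at once. Like a recent proof of Slutsky, it starts from a random family of large balls. Property $(T)$ then lets us ignore everything the balls miss, including the thin part, and Pythagoras' theorem replaces the asymptotic formula for the volume of a ball.
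\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be the group of points of a connected semisimple algebraic group over a local field $F$, and write $r$ for its $F$-rank. We assume that $G$ has higher rank, that is, $r\geq 2$. It acts on a space $X$, which is a symmetric space or a Bruhat--Tits building according to the type of $F$. Compact factors act trivially and we discard them. The length $\ell(c)$ of a $1$-cycle $c$ is the sum of the lengths of the paths that occur in it with a non-zero coefficient. We prove the following two theorems, which for $k=\F_2$ are the main results of Fr\k{a}czyk \cite{F}.

\begin{theorem}\label{tlength}
Suppose that $G$ has higher rank and property $(T)$. Let $\Gamma_n\subset G$ be pairwise non-conjugate torsion-free lattices and let $k$ be a field. Any classes $\alpha_n\in H_1(\Gamma_n\bs X,k)$ can be represented by cycles $c_n$ with
$$\lim_{n\to\infty}\frac{\ell(c_n)}{\Vol(\Gamma_n\bs X)}=0.$$
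\end{theorem}

The case $k=\F_p$ with $p$ odd was posed as a question in \cite{F}. In the second theorem $d(\Gamma)$ is the minimal number of generators of $\Gamma$.

\begin{theorem}\label{tdim}
Under the same hypotheses,
$$\lim_{n\to\infty}\frac{\dim_k H_1(\Gamma_n\bs X,k)}{\Vol(\Gamma_n\bs X)}=\lim_{n\to\infty}\frac{d(\Gamma_n)}{\Vol(\Gamma_n\bs X)}=0.$$
\end{theorem}

Two conventions, implicit in \cite{F}, are in force in these statements. The lattices are irreducible, and in positive characteristic non-conjugacy is taken to mean that the covolumes tend to infinity, as they automatically do in characteristic zero. The proof in \cite{F} needs both, because it rests on the Benjamini--Schramm convergence of $\Gamma_n\bs X$ to $X$. That convergence fails for products $\Gamma\times\Gamma_n'$, and for the images of a single lattice under automorphisms of $F$. Our proof applies to every Benjamini--Schramm convergent sequence of torsion-free lattices in $G$, irreducible or not.

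Let us recall the earlier work. Gelander \cite{Ge} proved that $d(\Gamma)$ is at most linear in the covolume. For this he used the Margulis lemma and Morse theory to find a uniformly thick subset of $\Gamma\bs X$ that carries the fundamental group. Ab\'ert, Gelander and Nikolov \cite{AGN} conjectured sublinear growth in higher rank and proved it for subgroups of right-angled lattices. The argument of \cite{F} performs surgery on shortest mod-$2$ cycles, transfers them to Gelander's complex and counts them there. Fr\k{a}czyk, Mellick and Wilkens \cite{FMW} obtained Theorem \ref{tdim} for real groups from the theory of cost and ideal Poisson--Voronoi tessellations.

The simplest proof of Theorem \ref{tdim} known to us, and the closest to ours, is due to Slutsky \cite{S2}; see also \cite{S1}. He covers most of $\Gamma\bs X$ by random balls of radius $R$. Few pairs of them meet, because in higher rank the volume of a $2R$-ball is much smaller than the square of the volume of an $R$-ball. We take this idea from him, and Lemma \ref{lrandom} is a reduced form of his construction. He then completes the cover with small balls from an auxiliary net, and estimates the additional intersections. When the quotient has a thin part, he needs a structure theorem such as Gelander's to supply the net. The inequality between volumes is derived from their precise asymptotics, separately for symmetric spaces and for buildings.

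We make two simplifications. The main one is that the cover need not be completed: by property $(T)$, a set that fills a large enough fixed proportion of $\Gamma\bs G$ already provides generators of $\Gamma$ (Lemma \ref{lkazhdan}). This removes the net, the nerve, the Margulis lemma and Gelander's construction. It also removes the distinction between uniform and non-uniform lattices. The second is a direct proof of the inequality between volumes, based on the fact that any two points lie in a flat (Lemma \ref{lvolume}). The only substantial result we quote for Theorems \ref{tlength} and \ref{tdim} is Benjamini--Schramm convergence, which \cite{F,FMW,S2} also take as input.

The shorter argument gives a slightly better bound. If $\Gamma\bs X$ has large injectivity radius $R$, then Proposition \ref{pgraph} yields
$$d(\Gamma)\ll \Vol(\Gamma\bs X)\,R^{(1-r)/2}.$$
For groups with property $(T)$ this removes a factor $(\log R)^2$ from the bound on $d(\Gamma)$ in \cite[Theorem 1.2]{S2}. On the other hand, the complete covers of \cite{S2} also control the torsion in $H_1(\Gamma\bs X,\Z)$, which we do not consider.

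\subsection{Notation.}
We write $f\ll g$ or $f=O(g)$ if $f\leq Cg$ with $C$ independent of the lattice and of the radius $R$. The group $G$ is unimodular and acts properly and cocompactly by isometries on $X$. The space $X$ is proper and contractible, and any two of its points lie in a \textbf{flat}, an isometric copy of Euclidean $\R^r$. We normalize the Haar measure $\mu$ so that $\mu(\Gamma\bs G)=\Vol(\Gamma\bs X)$ for torsion-free lattices $\Gamma$, and we denote this covolume by $V$.

Fix $o\in X$ and put $B_R=\{g\in G\mid \dist(o,go)\leq R\}$. These sets are compact and symmetric, and $B_RB_S\subset B_{R+S}$. Fix $a\geq 1$ such that every point of $X$ is at distance less than $a$ from $Go$. Property $(T)$ means that, after enlarging $a$, there is $0<\kappa\leq 1$ such that
\begin{equation}\label{eT}
\max_{q\in B_a}\|qf-f\|\geq\kappa\|f\|
\end{equation}
whenever $f$ is a vector in a unitary representation of $G$ and is orthogonal to the invariant vectors.

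The \textbf{$R$-thin part} of $\Gamma\bs G$ is
$$(\Gamma\bs G)_{\leq R}=\{\Gamma g\mid g^{-1}\Gamma g\cap B_R\neq\{1\}\}.$$
Thus $\Gamma g$ is $R$-thin when a non-trivial element of $\Gamma$ moves $go$ by at most $R$. For torsion-free lattices, Benjamini--Schramm convergence of $\Gamma_n\bs X$ to $X$ is the condition
\begin{equation}\label{eBS}
\lim_{n\to\infty}\frac{\mu((\Gamma_n\bs G)_{\leq R})}{\mu(\Gamma_n\bs G)}=0\quad\text{for every }R>0.
\end{equation}
Every sequence as in Theorem \ref{tlength} satisfies (\ref{eBS}). This is \cite[Theorem 1.5]{7S} for archimedean $F$ and \cite[Theorem 1.1]{GL} for non-archimedean $F$.\footnote{In positive characteristic \cite{GL} imposes a condition on $G$, which holds for simply connected groups. For torsion-free lattices it can be dropped. Let $G^+$ be the image of the simply connected cover. Then $G/G^+$ is compact abelian of finite exponent $m$. Since $\Gamma_n$ has property $(T)$, the subgroup $\Gamma_n^+=\Gamma_n\cap G^+$ has finite index in $\Gamma_n$. Its covolume in $G^+$ tends to infinity, so $\Gamma_n^+\bs X$ converges to $X$ by \cite{GL} applied in the cover. If $1\neq\gamma\in\Gamma_n$ moves a point by at most $R$, then $1\neq \gamma^m\in\Gamma_n^+$ moves it by at most $mR$. Hence $\Gamma_n\bs X$ converges to $X$ as well.}

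\subsection{Idea of the proof.}
A constant multiple of $V/\mu(B_R)$ random balls of radius $R$ covers all but a small fixed proportion of the quotient. Join two centres whenever their balls come close. This gives a graph with about $V\mu(B_{2R})/\mu(B_R)^2$ edges. Two tangent discs of radius $R$ in a plane stay close along a segment of length $\sqrt R$. By double counting, this makes the number of edges $O(V/\sqrt R)$.

Suppose that the edges generated a proper subgroup $\Lambda\subset\Gamma$. The union of the balls would then lift to an almost invariant subset of $\Lambda\bs G$ with at most half of the total measure, and property $(T)$ forbids this. Theorem \ref{tdim} follows. Every homology class is now supported on a spanning forest and $o(V)$ further edges, which gives Theorem \ref{tlength}. So we deduce the two theorems in the order opposite to that of \cite{F}.

\subsection{Structure of the article.}
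In Section \ref{Sgraph} we state the properties of the graph and derive both theorems from them. Section \ref{Scover} constructs the graph and completes the proof. Section \ref{SnoT} is a supplement, not used elsewhere, on groups without property $(T)$.

\section{Sparse graphs and lengths of homology classes}\label{Sgraph}
In this section and the next, $G$ has property $(T)$. Graphs may be disconnected and may have multiple edges.

\begin{proposition}\label{pgraph}
There are $\varepsilon,C>0$, depending only on $G$, with the following property. Let $R\geq a$ and let $\Gamma$ be a torsion-free lattice with $\mu((\Gamma\bs G)_{\leq 5R})\leq\varepsilon V$. Then there is a finite graph $\cG$ with a map to $\Gamma\bs X$ such that
\begin{enumerate}
\item $\cG$ has at most $CVR^{-r}$ vertices and at most $CVR^{(1-r)/2}$ edges;
\item every edge is mapped to a path of length at most $3R$;
\item $d(\Gamma)$ is at most the number of edges, and $H_1(\cG,k)\to H_1(\Gamma\bs X,k)$ is onto for every field $k$.
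\end{enumerate}
\end{proposition}

We prove this at the end of Section \ref{Scover}. Write $V_n=\Vol(\Gamma_n\bs X)$ and $b_n=\dim_kH_1(\Gamma_n\bs X,k)$. By (\ref{eBS}), for each fixed $R\geq a$ the proposition applies to $\Gamma_n$ once $n$ is large.

\begin{proof}[Proof of Theorem \ref{tdim}]
We have $b_n\leq d(\Gamma_n)$ and $\limsup_n d(\Gamma_n)/V_n\leq CR^{(1-r)/2}$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlength}]
Fix $R\geq a$, let $\cG$ be the graph for $\Gamma_n$, and choose a spanning tree in each component. Every edge outside this forest closes up to a cycle through the forest, and these cycles span $H_1(\cG,k)$. By (3), some $b_n$ of them map to a basis of $H_1(\Gamma_n\bs X,k)$. So $\alpha_n$ is represented by a cycle supported on the forest and $b_n$ other edges. Its length is at most
$$3R\,(CV_nR^{-r}+b_n).$$
Let $\ell(\alpha_n)$ be the infimum of the lengths of the representatives of $\alpha_n$. Since $b_n/V_n\to0$ by Theorem \ref{tdim}, we get $\limsup_n\ell(\alpha_n)/V_n\leq 3CR^{1-r}$. Let $R\to\infty$.
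\end{proof}

\section{Partial covers}\label{Scover}
The first lemma is a quantitative variant of Kazhdan's proof that lattices with property $(T)$ are finitely generated \cite{K}. Ioana, Kechris and Tsankov \cite{IKT} established a related principle for subequivalence relations of actions of Kazhdan groups.

\begin{lemma}\label{lkazhdan}
Let $\Gamma$ be a lattice of covolume $V$. Let $D\subset G$ be a compact set whose image $\Omega$ in $\Gamma\bs G$ has measure $v>(1-\kappa^2/8)V$. Then $\Gamma$ is generated by $\Gamma\cap DB_aD^{-1}$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the subgroup generated by this set. Choose a Borel set $A\subset D$ that maps bijectively onto $\Omega$. Its image $\Omega'$ in $\Lambda\bs G$ also has measure $v$.

Let $q\in B_a$ and $x\in A$. If $\Gamma xq\in\Omega$, then $xq=\gamma x'$ with $\gamma\in\Gamma$ and $x'\in A$. Here $\gamma=xqx'^{-1}\in\Lambda$, so $\Lambda xq\in\Omega'$. It follows that $\mu(\Omega'q\setminus\Omega')\leq\mu(\Omega q\setminus\Omega)\leq V-v$. The indicator function $f\in L^2(\Lambda\bs G)$ of $\Omega'$ therefore satisfies
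$$\|qf-f\|^2\leq 2(V-v)<\kappa^2V/4\leq\kappa^2v/2\qquad\text{for all }q\in B_a.$$

Suppose that $\Lambda\neq\Gamma$. Then $2V\leq\mu(\Lambda\bs G)\leq\infty$. Invariant vectors are constant, so the projection $f_0$ of $f$ onto them has $\|f_0\|^2=v^2/\mu(\Lambda\bs G)\leq v/2$. Hence $\|f-f_0\|^2\geq v/2$, and $f-f_0$ violates (\ref{eT}).
\end{proof}

The second lemma is where the rank enters. The width $\sqrt R$ in its proof is that of the ellipsoids used in \cite{F} to separate geodesics.

\begin{lemma}\label{lvolume}
For $R\geq a$ we have $\mu(B_R)\gg R^r$ and $\mu(B_{2R+a})\ll R^{(1-r)/2}\mu(B_R)^2$.
\end{lemma}
\begin{proof}
Put $B=B_{R+3a}$. By compactness there is a finite set $\Phi\subset G$ such that every point within $4a$ of $o$ is within $a$ of $\Phi o$. If $g\in B$, some point of the segment $[o,go]$ is within $4a$ of $o$ and within $R-a$ of $go$. Hence $B\subset\Phi B_R$ and $\mu(B)\ll\mu(B_R)$. It is thus enough to prove both inequalities with $B$ in place of $B_R$.

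For a Euclidean disc $\Delta\subset X$ of dimension $j\leq r$ and radius $t$, put $\Delta^*=\{h\in G\mid\dist(ho,\Delta)\leq 2a\}$. The disc contains at least $(t/5a)^j$ points that are $5a$-separated. For each such point $x$ choose $h_x\in G$ with $\dist(h_xo,x)<a$. The sets $h_xB_a$ are disjoint and lie in $\Delta^*$, so $\mu(\Delta^*)\gg t^j$. An $r$-dimensional disc of radius $R$ around $o$ gives $\mu(B)\gg R^r$.

Now let $g\in B_{2R+a}$. In a flat through $o$ and $go$, take an $(r-1)$-dimensional disc $\Delta$ of radius $\sqrt R$, orthogonal to $[o,go]$ and centred at its midpoint. By Pythagoras' theorem every point of $\Delta$ is within
$$\sqrt{(R+a/2)^2+R}\leq R+a$$
of both $o$ and $go$. So $\Delta^*\subset B\cap gB$, and Fubini's theorem gives
\[\mu(B)^2=\int_G\mu(B\cap gB)\,d\mu(g)\gg R^{(r-1)/2}\mu(B_{2R+a}).\qedhere\]
\end{proof}

Given $R\geq a$ and points $\Gamma g_1,\ldots,\Gamma g_m$ of $\Gamma\bs G$, define a graph $\cG$ on $\{1,\ldots,m\}$ as follows. There is an edge from $i$ to $j$ with \textbf{label} $\gamma$ for each $\gamma\in\Gamma$ such that
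$$g_i^{-1}\gamma g_j\in B_{2R+a},$$
except when $i=j$ and $\gamma=1$. We map this edge to the projection of the segment $[g_io,\gamma g_jo]$ to $\Gamma\bs X$, a path of length at most $3R$. Replacing the representatives $g_i$ by $\gamma_ig_i$, with $\gamma_i\in\Gamma$, turns the label $\gamma$ into $\gamma_i\gamma\gamma_j^{-1}$. It changes neither the graph nor the map.

\begin{lemma}\label{lrandom}
Let $0<\eta<1$, $\lambda=\log(8/\eta)$ and $R\geq a$. Suppose that $\mu((\Gamma\bs G)_{\leq 5R})\leq\eta V/8$. Then the points $\Gamma g_i$ can be chosen so that $\bigcup_i\Gamma g_iB_R$ has measure greater than $(1-\eta)V$ in $\Gamma\bs G$, while $\cG$ has $O(\lambda VR^{-r})$ vertices and $O(\lambda^2VR^{(1-r)/2})$ edges. The implied constants do not depend on $\eta$.
\end{lemma}
\begin{proof}
Write $Y=\Gamma\bs G$. If $y\notin Y_{\leq 5R}$, then $yB_R$ has measure $\mu(B_R)$ and is disjoint from $Y_{\leq 3R}$. In particular $\mu(B_R)\leq V$, so
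$$N:=\lceil\lambda V/\mu(B_R)\rceil\leq 2\lambda V/\mu(B_R).$$
Choose $N$ independent uniform points of $Y$ and discard those in $Y_{\leq 3R}$.

A point $y\notin Y_{\leq 5R}$ is covered as soon as one of the $N$ points falls in $yB_R$. This fails with probability $(1-\mu(B_R)/V)^N\leq e^{-\lambda}=\eta/8$. So the expected measure of the uncovered set, including its thin part, is at most $\eta V/4$.

No edge joins a vertex to itself, since $2R+a\leq 3R$. For two of the $N$ points, with indices $i\neq j$, the expected number of $\gamma$ with $\gamma g_j\in g_iB_{2R+a}$ is
$$\frac1V\int_{\Gamma\bs G}\sum_{\gamma\in\Gamma}\mathbf 1_{g_iB_{2R+a}}(\gamma g)\,d\mu(g)=\frac{\mu(B_{2R+a})}{V}.$$
By Markov's inequality, with probability at least $1-\frac14-\frac12$ the uncovered set has measure less than $\eta V$ and there are at most $2N^2\mu(B_{2R+a})/V$ edges. Lemma \ref{lvolume} now gives the stated bounds.
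\end{proof}

\begin{proof}[Proof of Proposition \ref{pgraph}]
Put $\eta=\kappa^2/8$ and $\varepsilon=\eta/8$. The graph given by Lemma \ref{lrandom} satisfies (1) and (2). Choose a spanning tree in each component. Working outwards from a root of each tree, choose the representatives $g_i$ so that all tree edges have label $1$.

Let $D=\bigcup_ig_iB_R$. A non-trivial element of $\Gamma\cap DB_aD^{-1}$ lies in some $g_iB_{2R+a}g_j^{-1}$, so it is the label of an edge outside the trees. By Lemma \ref{lkazhdan} these labels generate $\Gamma$, which bounds $d(\Gamma)$.

An edge from $i$ to $j$ with label $\gamma$, followed by the tree path back to $i$, gives a loop in $\Gamma\bs X$ that lifts to a path from $g_io$ to $\gamma g_io$. Its class in $H_1(\Gamma\bs X,k)=\Gamma^{\rm ab}\otimes k$ is the image of $\gamma$. These classes span, which proves (3).
\end{proof}

This completes the proof of Theorems \ref{tlength} and \ref{tdim}.

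\section{The case without property $(T)$}\label{SnoT}
It is noted in \cite{F} that property $(T)$ can be dropped if Benjamini--Schramm convergence is assumed. For completeness we recover this variant as well. Lemma \ref{lkazhdan} is no longer available, so here we do have to complete the cover, and we follow Slutsky \cite{S1,S2} in doing so.

\begin{theorem}
Let $G$ be any higher rank group. The conclusions of Theorems \ref{tlength} and \ref{tdim} hold for every sequence of irreducible torsion-free lattices satisfying (\ref{eBS}).
\end{theorem}
\begin{proof}
We use the following fact. There is $0<\delta\leq 1/2$, depending only on $G$, such that every irreducible torsion-free lattice $\Gamma$ preserves a non-empty connected set $Z\subset X$ whose points are moved at least $\delta$ by every $\gamma\neq1$. For symmetric spaces this is proved in \cite[Section 2]{Ge}. (If the Lie group $G$ is disconnected, the set constructed there for $\Gamma\cap G^\circ$ is $\Gamma$-invariant, and a bounded power of each $\gamma$ lies in $G^\circ$.) For buildings take $Z=X$. Indeed, the action of $G$ is cocompact with discrete orbits, so an element of small enough displacement fixes a point.

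Let $a_0\geq1$ be such that every point of $X$ is at distance less than $a_0$ from $Go$. Lemmas \ref{lvolume} and \ref{lrandom} do not use property $(T)$, and they hold with $a=5a_0$. Fix $R\geq a$ and apply Lemma \ref{lrandom} with $\eta=R^{-2}$ to $\Gamma=\Gamma_n$, for large $n$.

Let $P$ be a maximal $\Gamma$-invariant $\delta$-separated subset of $Z$. The open $\delta$-balls around its points cover $Z$. Joining the points of $P$ at distance less than $2\delta$ therefore gives a connected graph, and its degrees are $O(1)$. Call $p\in P$ \emph{bad} if it is farther than $R+2a_0$ from $\bigcup_i\Gamma g_io$. For bad $p$ the set $\{h\in G\mid\dist(ho,p)\leq 2a_0\}$ misses $\bigcup_i\Gamma g_iB_R$ and has measure at least $\mu(B_{a_0})$. Each $h$ lies in $O(1)$ of these sets, so there are $O(\eta V)$ orbits of bad points.

Move every other point of $P$, equivariantly, to a point of $\bigcup_i\Gamma g_io$ within distance $R+2a_0$. Merge coinciding vertices and edges, and delete collapsed edges. An edge between two moved points now has length at most $2R+4a_0+2\delta\leq 2R+a$, so it projects to an edge of $\cG$. We obtain a connected graph with a free action of $\Gamma$ and geodesic edges of length at most $3R$. Its quotient has $O(VR^{-2}\log R)$ vertices and $O(VR^{-1/2}\log^2R)$ edges, and the fundamental group of the quotient surjects onto $\Gamma$.

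The two arguments of Section \ref{Sgraph}, applied to this quotient, give
$$\limsup_n\frac{d(\Gamma_n)}{V_n}\ll\frac{\log^2R}{\sqrt R}\qquad\text{and then}\qquad\limsup_n\frac{\ell(\alpha_n)}{V_n}\ll\frac{\log R}{R}$$
for every $R\geq a$. Let $R\to\infty$.
\end{proof}

\end{document}
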